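\documentclass[12pt]{amsart}
\usepackage[margin=.75in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\bemp}{\boldsymbol{\emptyset}}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ta}{\tilde{a}}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tde}{\tilde{\dot{e}}}
\newcommand{\tdf}{\tilde{\dot{f}}}
\newcommand{\sle}{\widehat{\mathfrak{sl}_e}}
\newcommand{\sll}{\widehat{\mathfrak{sl}_\ell}}
\newcommand{\slinf}{\mathfrak{sl}_\infty}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sq}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

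\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\title{Generalized Mullineux involution and periodic abaci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gerber, Jacon and Norton that extends the Mullineux involution to all charged multipartitions. The triple crystal structure, which their proof quotes, is read off directly from a periodic abacus. The same picture lets linear algebra replace Koszul duality in the proof that the involution is induced by Ringel duality on cyclotomic Cherednik category $\cO$.
\end{abstract}

\maketitle

\section*{Introduction}

Twisting by the sign character permutes the simple modules of a symmetric group in characteristic $p$, and hence the $p$-regular partitions. Mullineux conjectured a rule for this permutation in 1979 \cite{Mul}. Ford and Kleshchev \cite{FK} proved it by comparison with a second rule, due to Kleshchev. In the language of \cite{LLT}, the second rule takes a path from the empty partition in a level one crystal and replaces each color $i$ by $-i$. Fayers \cite{Fay} and Jacon and Lecouvey \cite{JL1} carried this description to higher level, where it applies to the crystal component of the empty multipartition.

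Gerber, Jacon and Norton removed the restriction to one component. Their main theorem \cite[Theorem 2.10]{GJN} produces an involution $\Phi$ on all charged $\ell$-partitions which reverses the colors of three crystals at once, preserves the size, and sends the charge $\bs$ to $-\bs_\rev$. The proof quotes Gerber's triple crystal decomposition \cite{G1}, which builds on the classification of highest weight vertices in \cite{JL2}. It then controls charge and size through Yvonne's correspondence between the weight spaces of two quantum groups. They go on to identify $\Phi$ with the bijection induced by Ringel duality \cite[Theorem 3.14]{GJN}, using Koszul duality, diagrammatic Cherednik algebras and wall-crossing functors.

Here we reprove both results. Theorem \ref{main} is their main theorem. Its only outside input is the basic fact that the components of a Fock space crystal are highest weight crystals. We draw a multipartition as a periodic pattern of beads in the plane. The two affine crystals then commute by inspection of a $2\times2$ square, their common sources are found by removing the lowest bead of each column, and charge and size are obtained by counting moves. Theorem \ref{ringel} is the statement on Ringel duality. It uses known facts about category $\cO$, listed in Section \ref{facts}, and one further observation: the finite-dimensional simple modules in level $\ell$ can be compared with projective modules in level $e$ through the first and last terms of their classes. The wall-crossing formulas of \cite{GJN} are not treated here.

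Several ingredients have earlier sources. The definition of $\Phi$ is that of \cite{GJN}, and the statements in Section \ref{triple} are essentially those of \cite{G1}. The periodic picture appears in \cite[Appendix]{G2}, and periods were introduced in \cite{JL2}. Commuting crystals on binary matrices were studied by van Leeuwen \cite{vL}, and related to Fock spaces by Gerber and Lecouvey \cite{GL}. The role of first and last terms goes back to \cite{LLT} in level one, and our comparison is the uniqueness argument for minimal span bases in coding theory \cite{KS}. A recent $q$-analogue of $\Phi$ in level one is given in \cite{DGS}.

\section{Crystals of Fock spaces and periodic abaci}

\subsection{The $\sle$-crystal}

Fix $e,\ell\geq2$. Let $\Pi$ be the set of partitions. Let $\Pi^\ell_s$ be the set of symbols $|\bla,\bs\rangle$ with $\bla=(\lambda^1,\ldots,\lambda^\ell)\in\Pi^\ell$, $\bs\in\Z^\ell$ and $\sum s_j=s$. We call $\bs$ the charge and $|\bla|$ the size, and we put $-\bs_\rev=(-s_\ell,\ldots,-s_1)$.

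The box in row $a$ and column $b$ of $\lambda^j$ has content $b-a+s_j$, and its residue is its content modulo $e$. List the addable and removable boxes of residue $i$ by increasing content, breaking ties by decreasing $j$. Writing $+$ for addable and $-$ for removable gives the \emph{$i$-word}. Repeated cancellation of adjacent pairs $-+$ leaves the \emph{reduced word} $+^{\varphi_i}-^{\eps_i}$. The operator $\tf_i$ adds the box of the last surviving $+$, and $\te_i$ removes the box of the first surviving $-$. The result is $0$ if there is no such letter. A \emph{source} is a vertex with $\eps_i=0$ for all $i$. For a sequence of colors $u=(i_1,\ldots,i_p)$, put $\tf_u=\tf_{i_p}\cdots\tf_{i_1}$, $|u|=p$ and $-u=(-i_1,\ldots,-i_p)$.

\begin{theorem}[\cite{JMMO}, \cite{Kas}; see also {\cite[Section 2]{Ug}}]\label{K}
Each connected component of this graph has a unique source $X$. It is isomorphic to the crystal $B(\Lambda)$ of the irreducible $\mathcal U_t(\sle)$-module of highest weight $\Lambda=\sum_i\varphi_i(X)\Lambda_i$.
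\end{theorem}

The presentation of $\mathcal U_t(\sle)$ is invariant under $i\mapsto-i$, so negating the colors of $B(\sum a_i\Lambda_i)$ gives $B(\sum a_i\Lambda_{-i})$. Hence, if $X$ and $Y$ are sources with $\varphi_i(X)=\varphi_{-i}(Y)$ for all $i$, then
\begin{equation}\label{twist}
\tf_uX\longmapsto\tf_{-u}Y
\end{equation}
is a well-defined bijection between their components, and it turns $\tf_i$ into $\tf_{-i}$.

\subsection{Periodic abaci}

Given $X=|\bla,\bs\rangle$, place beads at the cells $(\lambda^j_k+s_j-k+1,\,j)$ of $\Z^2$, for $1\leq j\leq\ell$ and $k\geq1$, and at all their translates by multiples of $(e,\ell)$. The other cells are holes. We identify $X$ with this pattern, drawn with $x$ increasing to the right and $y$ upwards. The patterns which occur are the $(e,\ell)$-periodic ones having only beads for $\ell x-ey\ll0$ and only holes for $\ell x-ey\gg0$. All moves of beads are made periodically, that is, on the cylinder $\Z^2/\Z(e,\ell)$.

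Extend the charge by $s_{y+\ell}=s_y+e$. Then $s_y$ is the position of the last bead of row $y$ once its beads are pushed to the left. The part of $\bla$ encoded by a bead is the number of holes to its left.

Adding a box of content $x$ to $\lambda^j$ moves a bead from $(x,j)$ to $(x+1,j)$. Since $(i+me,j)$ is a translate of $(i,j-m\ell)$, the $i$-word is obtained by reading columns $i$ and $i+1$ from top to bottom, with $+$ for $\bullet\,\circ$ and $-$ for $\circ\,\bullet$. A word has no surviving $-$ exactly when each of its final segments has at least as many $+$ as $-$. So $X$ is a source if and only if:
\begin{itemize}
\item[(H)] for all $x$ and $y$, column $x+1$ has at most as many beads in rows $\leq y$ as column $x$.
\end{itemize}
Equivalently, the height of the $k$-th lowest bead of column $x$ increases weakly with $x$, for each $k$.

\subsection{Level-rank duality}

Let $\sk X$ have a bead at $(y,x+e)$ exactly when $X$ has a hole at $(x,y)$. This is the pattern of a charged $e$-partition, with the roles of $e$ and $\ell$ exchanged, and $\sk$ is the level-rank duality of \cite{G1,GJN}. Pulling back the crystal of $\sk X$ gives the $\sll$-crystal on $\Pi^\ell_s$. We mark its data with dots. Theorem \ref{K} and \eqref{twist} apply to it as well.

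Explicitly, the dotted $j$-word is obtained by reading rows $j$ and $j+1$ from right to left, with $+$ for a bead above a hole and $-$ for a hole above a bead. The operator $\tdf_j$ moves a bead down from row $j+1$ to row $j$. The vertex $X$ is a source of the $\sll$-crystal if and only if:
\begin{itemize}
\item[(V)] for all $x$ and $y$, row $y+1$ has at most as many holes in columns $\leq x$ as row $y$.
\end{itemize}
Equivalently, the position of the $m$-th hole from the left in row $y$ increases weakly with $y$, for each $m$.

\section{The generalized Mullineux involution}

\subsection{Triple crystal structure}\label{triple}

\begin{lemma}\label{commute}
The operators $\te_i,\tf_i$ commute with $\tde_j,\tdf_j$. When they do not give $0$, the former preserve $\dot\eps_j,\dot\varphi_j$ and the latter preserve $\eps_i,\varphi_i$.
\end{lemma}

\begin{proof}
As $e,\ell\geq2$, columns $i,i+1$ and rows $j,j+1$ form two embedded strips in the cylinder, which cross in disjoint $2\times2$ squares. Cut the strips into these squares and the remaining dominoes. The reduced word of a strip, and the piece on which its operators act, depend only on the reduced words of its pieces. Within that piece they act by the same cancellation rule. Moves in different pieces commute. So it suffices to check, in a single square, that the two kinds of operators commute and preserve each other's reduced words.

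With $0$ or $4$ beads there is nothing to check. With $1$ or $3$ beads there is a lone bead or a lone hole. Its column determines the $i$-word and its row determines the dotted $j$-word, and the two kinds of operators move it horizontally and vertically respectively. The six squares with $2$ beads form two strings,
\[
\sq\bullet\circ\bullet\circ\xrightarrow{\ \tf_i\ }\sq\bullet\circ\circ\bullet\xrightarrow{\ \tf_i\ }\sq\circ\bullet\circ\bullet,
\qquad\qquad
\sq\bullet\bullet\circ\circ\xrightarrow{\ \tdf_j\ }\sq\circ\bullet\bullet\circ\xrightarrow{\ \tdf_j\ }\sq\circ\circ\bullet\bullet.
\]
Along either string, the word of the other crystal is empty or $-+$, so its reduced word is empty.
\end{proof}

Let $A(s)$ be the set of charges $\br$ of sum $s$ with $r_1\leq\cdots\leq r_\ell\leq r_1+e$. This says that $r_y$ increases weakly with $y\in\Z$. For $\br\in A(s)$ and $\si\in\Pi$, let $X(\br,\si)$ be the pattern whose set of beads is the union of the sets
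\[
P_k=\{(x,y)\mid r_{y-k}+\si_k<x\leq r_{y-k+1}+\si_k\},\qquad k\geq1 .
\]
Then $X(\br,\emptyset)=|\bemp,\br\rangle$, whose $e$-periods in the sense of \cite{JL2} are the corresponding $P_k$. One gets $X(\br,\si)$ by shifting the $k$-th period $\si_k$ steps to the right.

In each row the $P_k$ are intervals, ordered from right to left, and a bead of $P_k$ has $\si_k$ holes to its left. Each $P_k$ has $e$ beads in rows $1,\ldots,\ell$. Thus $X(\br,\si)$ has charge $\br$, and its parts are those of $\si$, each taken $e$ times. In particular it determines $(\br,\si)$ and has size $e|\si|$.

\begin{lemma}\label{sources}
The common sources of the two crystals on $\Pi^\ell_s$ are the $X(\br,\si)$ with $\br\in A(s)$ and $\si\in\Pi$. At $X(\br,\si)$ we have
\begin{equation}\label{phi}
\varphi_i=\#\{1\leq j\leq\ell\mid r_j\equiv i \bmod e\},\qquad \dot\varphi_j=r_{j+1}-r_j .
\end{equation}
\end{lemma}

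\begin{proof}
The set $P_k$ meets column $x$ once, at height $k+\max\{z\mid r_z<x-\si_k\}$. This increases strictly with $k$ and weakly with $x$, so $X(\br,\si)$ satisfies (H). The beads to the left of the $m$-th hole of row $y$ are those of the $P_k$ with $k>\si^\tr_m$. That hole is therefore at position $r_{y-\si^\tr_m}+m$, which gives (V).

At a source, $\varphi_i$ is the number of $+$ minus the number of $-$. This is the difference between the numbers of beads in columns $i$ and $i+1$ below a sufficiently high line. It does not depend on $\si$, and for $\si=\emptyset$ it counts the $y\in\Z$ with $r_y=i$. Likewise $\dot\varphi_j$ is the difference between the charges of rows $j+1$ and $j$. This proves \eqref{phi}.

Conversely, let $X$ have charge $\br$ and satisfy (H) and (V). By (H), the columns containing a bead in some row $\leq y$ form an interval $(-\infty,t_y]$. So the set $P$ of lowest beads of the columns meets row $y$ in $(t_{y-1},t_y]$, and row $y$ has no bead to the right of $t_y$. Consequently row $y$ has $t_y-r_y$ holes in columns $\leq t_y$, and all of them lie in columns $\leq t_{y-1}$. Condition (V) at $x=t_{y-1}$ now gives
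\[
t_y-r_y\leq t_{y-1}-r_{y-1}.
\]
The sequence $t_y-r_y$ is $\ell$-periodic, so it is a constant $\si_1\geq0$. Hence $\br\in A(s)$ and $P=P_1$.

Remove $P$ to obtain a pattern $X'$, with charges $r'_y=r_{y-1}$. It still satisfies (H). It also satisfies (V) for rows $y$ and $y+1$. Indeed, in columns $\leq t_y$ row $y+1$ is unchanged and row $y$ has lost no hole, while to the right of $t_y$ row $y$ consists of holes. So the argument can be repeated with $X'$. It gives $t'_y=r_{y-1}+\si_2$ for a constant $\si_2\geq0$, and the lowest beads of $X'$ form $P_2$. A column with two beads in rows $\leq y$ has one in rows $\leq y-1$, so $t'_y\leq t_{y-1}$, that is, $\si_2\leq\si_1$.

Continuing, we find that the $k$-th lowest beads of $X$ form $P_k$, with $\si_1\geq\si_2\geq\cdots\geq0$. A bead of $P_k$ has $\si_k$ holes to its left, since the beads removed earlier from its row lie to its right. As $X$ has finite size, $\si$ is a partition, and $X=X(\br,\si)$.
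\end{proof}

Write $B_\br$ and $\dot B_\br$ for the components of $|\bemp,\br\rangle$ in the two crystals.

\begin{proposition}\label{product}
Every element of $\Pi^\ell_s$ has the form $\tdf_v\tf_uX(\br,\si)$, and there is a bijection
\[
\beta:\Pi^\ell_s\longrightarrow\bigsqcup_{\br\in A(s)}B_\br\times\Pi\times\dot B_\br,\qquad
\tdf_v\tf_uX(\br,\si)\longmapsto\big(\tf_u|\bemp,\br\rangle,\ \si,\ \tdf_v|\bemp,\br\rangle\big).
\]
Under $\beta$, the $\sle$-crystal acts on the first factor and the $\sll$-crystal on the third.
\end{proposition}

\begin{proof}
Let $\pi X$ and $\dot\pi X$ be the sources of the $\sle$- and $\sll$-components of $X$. By Lemma \ref{commute}, an operator of one crystal either kills a component of the other or maps it isomorphically onto a component. So $\pi$ commutes with the dotted operators, and $\dot\pi$ with the undotted ones. Hence $X_0=\pi\dot\pi X=\dot\pi\pi X$ is a common source, say $X(\br,\si)$. Writing $X=\tdf_v\dot\pi X$ and $\dot\pi X=\tf_uX_0$ gives the required form.

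If $\tf_uX_0$ and $\tdf_vX_0$ are both non-zero, then so is $X=\tdf_v\tf_uX_0$, and
\[
\dot\pi X=\tf_uX_0,\qquad \pi X=\tdf_vX_0 .
\]
As $\tdf_v\tf_uX_0=\tf_u\tdf_vX_0$, the vertex $X$ depends on $u$ and $v$ only through these two vertices. Thus $X\mapsto(\dot\pi X,\pi X)$ identifies the vertices lying over $X_0$ with the product of the two components of $X_0$, compatibly with the operators. Since \eqref{phi} does not involve $\si$, Theorem \ref{K} identifies these components with $B_\br$ and $\dot B_\br$.
\end{proof}

The $\slinf$-crystal is Young's graph on the middle factor. Its sources are the vertices with middle entry $\emptyset$, and the operator $\ta_\si$, defined on these sources, replaces that entry by $\si$. This is the definition of \cite[Section 3.3]{G2} used in \cite{GJN}: $\ta_\si$ shifts the periods of $|\bemp,\br\rangle$ and commutes with the other two crystals.

\subsection{The generalized Mullineux map}

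\begin{theorem}[{\cite[Theorem 2.10]{GJN}}]\label{main}\
\begin{enumerate}
\item There is exactly one bijection $\Phi:\Pi^\ell_s\to\Pi^\ell_{-s}$ satisfying, for all $i$, $\si$, $j$ and $\bs$,
\[
\Phi\tf_i=\tf_{-i}\Phi,\qquad \Phi\ta_\si=\ta_{\si^\tr}\Phi,\qquad \Phi\tdf_j=\tdf_{-j}\Phi,\qquad \Phi|\bemp,\bs\rangle=|\bemp,-\bs_\rev\rangle .
\]
\item Under $\beta$, it acts by \eqref{twist} on the outer factors and by transposition on the middle one:
\[
\Phi\big(\tdf_v\ta_\si\tf_u|\bemp,\br\rangle\big)=\tdf_{-v}\ta_{\si^\tr}\tf_{-u}|\bemp,-\br_\rev\rangle\qquad(\br\in A(s)).
\]
\item The vertex $\Phi|\bla,\bs\rangle$ has charge $-\bs_\rev$ and size $|\bla|$.
\end{enumerate}
\end{theorem}

\begin{proof}
The relations in (1) force the formula in (2), so $\Phi$ is unique by Proposition \ref{product}.

The map $\br\mapsto-\br_\rev$ is a bijection $A(s)\to A(-s)$. By \eqref{phi}, it exchanges $\varphi_i$ with $\varphi_{-i}$ and $\dot\varphi_j$ with $\dot\varphi_{-j}$. So \eqref{twist} gives bijections $B_\br\to B_{-\br_\rev}$ and $\dot B_\br\to\dot B_{-\br_\rev}$ which negate the colors. By Proposition \ref{product}, the formula in (2) therefore defines a bijection with the first three properties in (1). The fourth is the case of size zero in (3).

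To prove (3), let $|\bla,\bs\rangle=\tdf_v\tf_uX(\br,\si)$, and let $m_j$ be the number of occurrences of $j\in\Z/\ell\Z$ in $v$. We claim that
\begin{equation}\label{count}
s_j=r_j+m_j-m_{j-1},\qquad
|\bla|+\tfrac12\sum_{j=1}^\ell s_j^2=|u|+e|\si|+e\,m_0+\tfrac12\sum_{j=1}^\ell r_j^2 .
\end{equation}
The first equality counts the beads entering and leaving row $j$. For the second, consider in rows $1,\ldots,\ell$ the sum
\[
\sum_{\text{beads},\ x>0}x-\sum_{\text{holes},\ x\leq0}x\;=\;|\bla|+\sum_{j=1}^\ell\frac{s_j(s_j+1)}2 .
\]
Moving a bead changes this sum by its horizontal displacement. That displacement is $1$ for $\tf_i$ and $0$ for $\tdf_j$ with $j\neq0$. It is $e$ for $\tdf_0$, which takes a bead from a cell $(x-e,1)$ to $(x,\ell)$. Since $X(\br,\si)$ has size $e|\si|$ and $\sum s_j=\sum r_j$, the claim follows.

Applying $\Phi$ replaces $r_j$ by $-r_{\ell+1-j}$ and $m_j$ by $m_{-j}$, and it fixes $|u|$ and $|\si|$. By \eqref{count}, it replaces $s_j$ by $-s_{\ell+1-j}$ and fixes $|\bla|$.
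\end{proof}

\begin{example}
Let $e=3$, $\ell=4$, $\br=(-1,0,0,2)$ and $\si=(2)$. In $X(\br,\si)$, the $j$-th component has the part $\si_k$ repeated $r_{j-k+1}-r_{j-k}$ times, so $X(\br,\si)=|(\emptyset,2,\emptyset,2^2),\br\rangle$. Its image under $\Phi$ is $X(-\br_\rev,(1^2))=|(1,1^2,1^2,1),(-2,0,0,1)\rangle$.
\end{example}

\section{Ringel duality for cyclotomic Cherednik category $\cO$}

\subsection{Operators on the Fock space}

Let $\cF$ be the $\Q$-vector space having all charged $\ell$-partitions as an orthonormal basis. Let $E_i$ and $F_i$ be the mutually adjoint operators which remove and add a box of residue $i$ in all possible ways.

For each charge, identify $|\bla,\bs\rangle$ with the tensor product of the Schur functions of $\lambda^1,\ldots,\lambda^\ell$. Let $b_k$ be multiplication by the power sum $p_{ke}$, summed over the $\ell$ tensor factors, and let $b_k^*$ be its adjoint. Let $a_\si$ be the Schur function of $\si$ with each $p_k$ replaced by $b_k$.

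The transposition
\[
\tau|\bla,\bs\rangle=|((\lambda^\ell)^\tr,\ldots,(\lambda^1)^\tr),-\bs_\rev\rangle
\]
is an isometric involution of $\cF$. It multiplies $p_n$ by $(-1)^{n-1}$, so
\begin{equation}\label{tau}
\tau E_i=E_{-i}\tau,\qquad \tau a_\si=(-1)^{(e-1)|\si|}a_{\si^\tr}\tau .
\end{equation}
On patterns, $\tau$ is the half-turn $(x,y)\mapsto(1-x,\ell+1-y)$ followed by the exchange of beads and holes. In particular $\tau\sk=\sk\tau$.

We use the classical level-rank duality of Frenkel \cite{Fr} (see also \cite[Section 4]{Ug}) in the following form.

\begin{itemize}
\item[(LR)] \emph{There are signs $\varsigma(X)$ such that, when $\sk X$ is identified with $\varsigma(X)X$, the operators $\dot F_j$ of the level $e$ Fock space commute with all the $E_i$ and $b_k^*$.}
\end{itemize}
Indeed, both spaces are the semi-infinite wedge space on the cells of the cylinder. Ordering the factors by rows or by columns gives the two bases, which differ by signs. The operator $\dot F_j$ is induced by a vertical shift of cells, and $E_i$ and $b_k^*$ by horizontal shifts commuting with it. No central term arises, because the composite shift changes $y$ modulo $\ell$.

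Finally, put $h(x,y)=\ell(x-\frac12)-e(y-\frac{\ell+1}2)$ and define, summing over the cylinder,
\[
Q(X)=\sum_{\text{beads},\ h>0}h^2-\sum_{\text{holes},\ h<0}h^2 .
\]
Adding a box of content $x$ to $\lambda^j$ increases $Q$ by $2\ell(\ell x-ej)$ plus a constant. So, for fixed charge and size, $Q$ is an increasing affine function of the $c$-function $\frac1e\sum_{\text{boxes}}(\ell x-ej)$. Define $h$ and $Q$ in level $e$ by the same formulas with $e$ and $\ell$ exchanged. Both $\tau$ and $\sk$ negate $h$ and exchange beads with holes, so
\begin{equation}\label{Q}
Q(\tau X)=Q(\sk X)=-Q(X).
\end{equation}
We say that $X$ is the \emph{first term} of $w\in\cF$ if it occurs in $w$ and every other term has strictly larger $Q$. The \emph{last term} is defined with strictly smaller $Q$.

\subsection{Category $\cO$}\label{facts}

Let $\cO_\bs$ be the sum over $n$ of the categories $\cO$ of the rational Cherednik algebras of $G(\ell,1,n)$ with parameters $(1/e,\bs)$, in the conventions of \cite{GJN}. We identify the class of the standard module $\Delta(X)$ with $X\in\cF$. Let $L_X$ be the class of its simple head, and let $\delta(X)$ be the dimension of the support of that simple module. Write $\cF_{<m}$ for the span of the $L_X$ with $\delta(X)<m$.

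The Ringel dual of $\cO_\bs$ is $\cO_{-\bs_\rev}$, with labels matched by $\tau$ \cite[Proposition 4.10]{GGOR}. Ringel duality is perverse for the filtration by dimension of support \cite[Lemma 2.5]{L3}, and so induces a bijection $\sd$ on labels. This is the combinatorial Ringel duality of \cite{GJN}. We need the following known facts.

\begin{enumerate}[(O1)]
\item The first term of $L_X$ is $X$, with coefficient $1$ \cite[Theorem 2.19]{GGOR}.
\item We have $\delta(\sd X)=\delta(X)$ and $\tau L_X\in\pm L_{\sd X}+\cF_{<\delta(X)}$. This is perversity, read in the Grothendieck group.
\item We have $E_iL_X\in\cF_{<\delta(X)}$ \cite{BE}. If $k=\eps_i(X)$, then $E_i^kL_X=k!\,L_{\te_i^kX}$ and $E_i^{k+1}L_X=0$ \cite[Proposition 5.20]{CR}, \cite{Sh,L1}.
\item We have $\delta(\tdf_v\tf_uX(\br,\si))=|u|+|\si|$. If $\delta(X)=0$, then $a_\si L_X$ is a non-zero multiple of $L_{\ta_\si X}$ modulo $\cF_{<|\si|}$. The space $\cF_{<1}$ is the common kernel of the $E_i$ and the $b_k^*$. See \cite[Sections 5 and 6.1]{SV} and \cite[Section 4]{L2}.
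\end{enumerate}
In (O4) we use, as \cite{GJN} does, that the combinatorial $\slinf$-crystal is the categorical one \cite{G1,G2}. Since $\tau^2=1$, (O2) shows that $\sd$ is an involution.

\subsection{The combinatorial Ringel duality}

The first lemma is the usual argument with perfect bases.

\begin{lemma}\label{reduce}
If $\sd$ and $\Phi$ agree at the source of the $\sle$-component of $X$, then they agree at $X$. If they agree at $X$ and $\delta(X)=0$, then they agree at $\ta_\si X$.
\end{lemma}

\begin{proof}
Let $k=\eps_i(X)$ and write $\tau L_X=\sum_Yt_YL_Y$. By (O3), the largest $\eps_{-i}(Y)$ with $t_Y\neq0$ is the largest $m$ with $E_{-i}^m\tau L_X\neq0$. By \eqref{tau}, this is $k$. Hence $\eps_{-i}(\sd X)\leq\eps_i(X)$, and equality holds because $\sd$ is an involution. Applying $E_{-i}^k/k!$ gives
\[
\tau L_{\te_i^kX}=\sum_{\eps_{-i}(Y)=k}t_Y\,L_{\te_{-i}^kY}.
\]
The label $\te_{-i}^k\sd X$ occurs on the right, and by (O4) it has the same $\delta$ as $\te_i^kX$. So $\sd\te_i^kX=\te_{-i}^k\sd X$ by (O2). The map $\Phi$ satisfies the same relation, and the first assertion follows by induction on the size.

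If $\delta(X)=0$, then $\tau L_X=\pm L_{\sd X}$, so $\tau a_\si L_X=\pm a_{\si^\tr}L_{\sd X}$ by \eqref{tau}. Reducing modulo $\cF_{<|\si|}$ with (O2) and (O4) gives $\sd\ta_\si X=\ta_{\si^\tr}\sd X$. Again $\Phi$ satisfies the same relation.
\end{proof}

\begin{lemma}\label{projective}
Let $X$ have size $n$ and lie in the $\sle$-component of $|\bemp,\bs\rangle$. Then some linear combination of the vectors $F_{i_1}\cdots F_{i_n}|\bemp,\bs\rangle$ has last term $X$ and first term $\tau\Phi X$.
\end{lemma}

\begin{proof}
Let $(P_Y)$ be the basis dual to $(L_Y)$; these are the classes of the indecomposable projectives. By (O1), the last term of $P_Y$ is $Y$. By (O4) and \eqref{count}, a vertex $Y$ of charge $\bs$ and size $n$ has $\delta(Y)\leq n$, with equality exactly on the component of $|\bemp,\bs\rangle$.

Let $M$ be the span of the vectors in the statement. By (O3), a product of $n$ operators $E_i$ kills $\cF_{<n}$. Hence $M$ lies in the span of the $P_Y$ with $Y$ of charge $\bs$, size $n$ and $\delta(Y)=n$. The number of these $Y$ is $\dim M$, since the component of $|\bemp,\bs\rangle$ is the crystal of the irreducible module generated by that vector. So $P_X\in M$.

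As $\delta(X)$ is maximal, (O2) shows that $\langle\tau P_X,L_Y\rangle=\langle P_X,\tau L_Y\rangle$ is $\pm1$ for $Y=\sd X$ and $0$ otherwise. Thus $\tau P_X=\pm P_{\sd X}$. Both $\sd$ and $\Phi$ send $|\bemp,\bs\rangle$ to $|\bemp,-\bs_\rev\rangle$, so $\sd X=\Phi X$ by Lemma \ref{reduce}. By \eqref{Q}, the first term of $P_X=\pm\tau P_{\Phi X}$ is $\tau\Phi X$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.14]{GJN}}]\label{ringel}
The bijections $\sd$ and $\Phi$ coincide.
\end{theorem}

\begin{proof}
By Lemma \ref{reduce} and Proposition \ref{product}, it suffices to treat the vertices with $\delta(X)=0$, that is, $X=\tdf_v|\bemp,\br\rangle$ with $\br\in A(s)$.

The $e$-partition $\sk|\bemp,\br\rangle$ is empty, and $\sk X$ lies in its component. Since $\sk\tau=\tau\sk$, Theorem \ref{main} in levels $\ell$ and $e$ gives $\Phi\sk X=\sk\Phi X$. Apply Lemma \ref{projective} to $\sk X$, with $e$ and $\ell$ exchanged, and carry the result to $\cF$ by (LR). By \eqref{Q}, we obtain a vector $w$ with first term $X$ and last term $\tau\Phi X$. It comes from $|\bemp,\br\rangle$ by applying operators $\dot F_j$, so it is killed by all the $E_i$ and $b_k^*$. By (O4),
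\[
w=\sum_{\delta(Y)=0}\alpha_YL_Y .
\]
Each $L_Y$ in this sum has first term $Y$. It also equals $\pm\tau L_{\sd Y}$, so its last term is $\tau\sd Y$.

Choose a total order $\preceq$ on charged $\ell$-partitions refining $Q$. The $L_Y$ have distinct first terms, so the least term of $w$ is the least $Y$ with $\alpha_Y\neq0$. Hence $\alpha_X\neq0$. They also have distinct last terms, so the greatest term of $w$ is the greatest $\tau\sd Y$ with $\alpha_Y\neq0$. Therefore
\[
\tau\sd X\preceq\tau\Phi X .
\]
Let $X$ run over the finite set of vertices with $\delta=0$, charge $\bs$ and size $n$. By (O2) and Theorem \ref{main}, both $\sd$ and $\Phi$ map this set bijectively onto the corresponding set for the charge $-\bs_\rev$. The two sides of the inequality thus run over the same finite set, and every one of the inequalities is an equality.
\end{proof}

\end{document}
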